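\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1.2in]{geometry}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Bin}{Bin}

\newtheorem{thm}{Theorem}
\newtheorem{result}{Result}[section]
\newtheorem{prp}[result]{Proposition}
\newtheorem{lem}[result]{Lemma}

\title[Prescribed residues in arbitrary graphs]{A note on linear-sized induced subgraphs with prescribed residues in arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
For $q\ge3$, it is not known whether every graph has an induced subgraph of linear order with all degrees divisible by $q$. We prove a linear bound for every graph, every modulus $q$, and almost every assignment of residues to the vertices, with the optimal constant $1/q$. We also show that every graph satisfies a linear bound for each fixed residue, with high probability, once the neighborhoods of a bounded number of its vertices are resampled. The same holds after a random perturbation of bounded degree. Without any randomness the constant is $O(q^{-2}\log q)$, so Hunter's bound $\Omega(1/q)$ for bipartite graphs does not extend to all graphs.
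\end{abstract}

\section{Introduction}

Let $G$ be a graph and let $q\ge2$. A \emph{prescription} is a map $\rho:V(G)\to\Z_q$. We write $f(G,\rho,q)$ for the largest size of a set $S\subset V(G)$ such that $\deg_{G[S]}(v)\equiv\rho(v)\pmod q$ for every $v\in S$. When $\rho$ is constantly equal to $r$, we write $f(G,r,q)$.

The modulus $2$ is well understood. A theorem of Gallai (see \cite[Exercise~5.17]{lovasz}) gives $f(G,0,2)\ge n/2$ for all $n$-vertex graphs. Ferber and Krivelevich \cite{FK} proved that $f(G,1,2)=\Omega(n)$ when $G$ has no isolated vertices, and linear bounds are now known for all prescriptions modulo $2$ under the same hypothesis (see e.g., \cite{GHZ}).

The central problem of the area is to obtain linear bounds for larger moduli (see \cite{CKR,scott,FHK}). For $q\ge3$ it is open for both of the residues $0$ and $1$. It has been solved when $G$ has a large independent set, as for trees \cite{BRSWW} and bipartite graphs \cite{scott}. It has also been solved when all of $G$ is random, by Ferber, Hardiman and Krivelevich \cite{FHK} (see also \cite{BPST}). For bipartite graphs, the dependence on $q$ was found by Hunter:

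\begin{thm}\cite{hunter}\label{hunter}
If $G$ is an $n$-vertex bipartite graph without isolated vertices, then $f(G,1,q)=\Omega(n/q)$.
\end{thm}
\noindent This is tight for $K_{q,q}$, and Hunter asked whether the constant is exactly $1/q$.

In this note we prove linear bounds in which the graph is arbitrary. Our first result says that almost every prescription is realized at linear order, and that for such prescriptions the right constant is exactly $1/q$.

\begin{thm}\label{main}
Let $q\ge2$, let $G$ be any $n$-vertex graph, and let $\rho$ be a uniformly random prescription. Then for every $s$,
\[\P\big(f(G,\rho,q)\ge s\big)\ge \P\big(\Bin(n,1/q)\ge s\big).\]
In particular, $f(G,\rho,q)\ge(1/q-\ep)n$ for all but an $e^{-2\ep^2n}$ fraction of prescriptions.
\end{thm}
\noindent Equality holds when $G$ has no edges. Forbidding isolated vertices does not improve the constant, since for a star $f(G,\rho,q)=(1/q+o(1))n$ with high probability.

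We then return to constant prescriptions. The linear bound of \cite{FHK} uses a graph in which every pair is random. We show that it is enough for a bounded number of vertices to be random, however the rest of the graph is chosen.

\begin{thm}\label{hubs}
For all $q\ge2$ and $\ep>0$ there is an integer $b$ with the following property. Let $G$ be any $n$-vertex graph and let $B$ be any set of $b$ vertices. Form $G'$ by resampling each pair with exactly one end in $B$, independently, as an edge with probability $1/2$. Then with probability $1-o(1)$,
\[f(G',r,q)\ge(1/q-\ep)n\qquad\text{for every }r\in\Z_q.\]
\end{thm}
\noindent Here and below, $o(1)$ tends to zero as $n\to\infty$, uniformly in $G$. The order $n/q$ is best possible, because $f(G_{n,1/2},r,q)\le(e/q+o(1))n$ with high probability \cite{FHK}.

Alternatively, the noise can be spread out so that only a bounded number of pairs change at each vertex.

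\begin{thm}\label{blocks}
For all $q\ge2$ and $0<\delta\le1/2$ there is $c>0$ with the following property. Let $G$ be any $n$-vertex graph, and fix any $\lfloor n/4q\rfloor$ disjoint blocks of $4q$ vertices. Form $G'$ by reversing the adjacency of each pair inside a block, independently, with probability $\delta$. Then with probability $1-o(1)$ we have $f(G',r,q)\ge cn$ for every $r\in\Z_q$.
\end{thm}

These results fall short of the original problem, as they give no bound for one fixed graph with one fixed prescription. Our last result shows that the worst case really is different: constant prescriptions can be much worse than typical ones, and Theorem~\ref{hunter} fails for general graphs.

\begin{thm}\label{upper}
For every large $q$ there are arbitrarily large graphs $G$ without isolated vertices such that
\[\max\{f(G,0,q),f(G,1,q)\}=O\left(\frac{\log q}{q^2}\right)|G|.\]
\end{thm}

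The three lower bounds come from one compression argument. It replaces the degree conditions, which depend on the chosen set in a complicated way, by the condition that this set lies inside a random subset of the vertices.

\section{Proof of Theorem \ref{main}}

We will use the following comparison inequality. It is a form of a theorem of Rogers on unions of residue classes (see \cite[Chapter~V]{HR}), and its proof is the familiar shifting argument from the Sauer--Shelah lemma. We claim no novelty for it, and include the proof for completeness.

A \emph{$\pi$-random subset} of $V$ contains each element independently with probability $\pi$.

\begin{prp}\label{shift}
Let $V$ be a finite set, and let $(X_v)_{v\in V}$ be independent random variables, where $X_v$ takes each value in a set $\Omega_v$ with probability at least $\pi$. Let $\F$ be a family of subsets of $V$, and for each $S\in\F$ and $v\in S$ fix a value $\tau_{S,v}\in\Omega_v$. If $Z$ is a $\pi$-random subset of $V$, then
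\[\P\big(\exists S\in\F:\ X_v=\tau_{S,v}\text{ for all }v\in S\big)\ge\P\big(\exists S\in\F:\ S\subset Z\big).\]
\end{prp}

\begin{proof}
Take $Z$ independent of the $X_v$. For $U\subset V$, let $E_U$ be the event that some $S\in\F$ satisfies
\[v\in Z\ \text{ for all }v\in S\cap U,\qquad X_v=\tau_{S,v}\ \text{ for all }v\in S\setminus U.\]
We must show that $\P(E_\emptyset)\ge\P(E_V)$. It suffices to prove $\P(E_U)\ge\P(E_{U\cup\{u\}})$ whenever $u\notin U$.

Condition on $Z\setminus\{u\}$ and on $X_v$ for all $v\ne u$. Call $S\in\F$ \emph{alive} if it meets the requirements above at every $v\in S\setminus\{u\}$. If no set is alive, then neither event holds. If some alive set avoids $u$, then both hold. Otherwise there is an alive set $S$, and every alive set contains $u$. In this case $E_{U\cup\{u\}}$ holds exactly when $u\in Z$, which has probability $\pi$. Meanwhile $E_U$ holds whenever $X_u=\tau_{S,u}$, which has probability at least $\pi$.
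\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{shift} with $X_v=\rho(v)$ and $\pi=1/q$. Let $\F$ consist of all sets of at least $s$ vertices, and let $\tau_{S,v}$ be the residue of $\deg_{G[S]}(v)$. The event on the left is then $f(G,\rho,q)\ge s$, and the event on the right is $|Z|\ge s$. The final assertion follows from Hoeffding's inequality.
\end{proof}

The same proof applies to any increasing function of $S$ in place of $|S|$. For example, the largest number of edges in an induced subgraph realizing $\rho$ has expectation at least $e(G)/q^2$. This is an analogue, for typical prescriptions and all moduli, of the recent theorem of Ai, Guo, Gutin and Zhou \cite{AGGZ} on odd induced subgraphs with many edges.

\section{Proof of Theorem \ref{hubs}}

The resampled vertices will supply a nearly uniform prescription for the rest of the graph. The difficulty is that their own degrees must be correct too, and the sum of these degrees is constrained by counting edges. We remove this constraint first.

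Write $e(S)$ for the number of edges inside $S$. Call $S$ \emph{balanced} if $|S|\equiv2e(S)\equiv0\pmod q$.

\begin{lem}\label{balanced}
There is $C=C(q)$ such that, in any graph, every vertex set $U$ has a balanced subset of size at least $|U|-C$.
\end{lem}

\begin{proof}
Let $C=qR(q,q)$, where $R(q,q)$ is the Ramsey number. The empty set is balanced, so we may take a maximal balanced $S\subset U$. Suppose that $|U\setminus S|>C$. Then $R(q,q)$ vertices of $U\setminus S$ have the same number of neighbors in $S$ modulo $q$, and among them is a clique or independent set $K$ of size $q$. The number of edges between $K$ and $S$ is divisible by $q$, and $2e(K)\in\{0,q(q-1)\}$. Hence $S\cup K$ is balanced, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hubs}]
We may assume that $\ep<1/q$. By a union bound it suffices to treat one residue $r$. Put $\pi=1/q-\ep/2$. As $m\to\infty$, the residue of $\Bin(m,1/2)$ tends to the uniform distribution on $\Z_q$. So we can choose $b>C+q$ such that, for every $m\ge b-C$, this residue takes each value with probability at least $\pi$.

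By Lemma~\ref{balanced} there is a balanced set $Y\subset B$ with $|Y|\ge b-C>q$. Let $V=V(G)\setminus B$. The graphs induced on $Y$ and on $V$ are not random. For $v\in V$, let $\gamma_v\in\{0,1\}^Y$ be the indicator vector of the neighbors of $v$ in $Y$ in the graph $G'$, and let $X_v\in\Z_q$ be the sum of its coordinates. We reveal the randomness in two rounds.

\smallskip
\emph{Round 1: the degrees in $V$.} Partition $V$ into $L=\lfloor\sqrt n\rfloor$ parts $V_1,\dots,V_L$ whose sizes differ by at most one. Let $\F_i$ be the family of balanced sets $S\subset V\setminus V_i$ such that
\[|S|\ge(1/q-\ep)n\qquad\text{and}\qquad|S\cap V_j|\ge n^{1/3}\ \text{ for all }j\ne i.\]
Let $Z$ be a $\pi$-random subset of $V$. By Hoeffding's inequality, with probability $1-e^{-\Omega(\sqrt n)}$ we have $|Z\cap V_j|\ge(1/q-3\ep/4)|V_j|$ for every $j$. When this happens and $n$ is large, Lemma~\ref{balanced} applied to $Z\setminus V_i$ produces a member of $\F_i$ inside $Z$.

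Now reveal the residues $X_v$. Apply Proposition~\ref{shift} to each $\F_i$, with $\tau_{S,v}=r-\deg_{G[S]}(v)$, and take a union bound over $i$. With probability $1-o(1)$ we obtain sets $S_i\in\F_i$, for $1\le i\le L$, such that
\begin{equation}\label{rows}
\deg_{G[S_i]}(v)+X_v\equiv r\pmod q\qquad\text{for all }v\in S_i.
\end{equation}
Condition on such an outcome of $(X_v)_{v\in V}$, and fix these sets. By \eqref{rows}, every vertex of $S_i$ has degree congruent to $r$ in $G'[S_i\cup Y]$.

\smallskip
\emph{Round 2: the degrees in $Y$.} Define $a\in\Z_q^Y$ by $a_y=r-\deg_{G[Y]}(y)$, and let $A_i$ be the event that $\sum_{v\in S_i}\gamma_v=a$ in $\Z_q^Y$. If $A_i$ holds, then all degrees in $G'[S_i\cup Y]$ are congruent to $r$. So it remains to show that with high probability some $A_i$ holds.

Let $\Lambda\le\Z_q^Y$ be the subgroup of vectors with coordinate sum zero. Since $Y$ is balanced, $\sum_ya_y=r|Y|-2e(Y)=0$, so $a\in\Lambda$. Since $S_i$ is balanced, \eqref{rows} gives $\sum_{v\in S_i}X_v=r|S_i|-2e(S_i)=0$, so $\sum_{v\in S_i}\gamma_v\in\Lambda$ as well.

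Under our conditioning the $\gamma_v$ are still independent, and $\gamma_v$ is uniform among the $0$--$1$ vectors with coordinate sum congruent to $X_v$. Let $\theta\in\Z_q^Y$ be non-constant, say $\theta_y\ne\theta_{y'}$. As $|Y|>q$, some integer between $1$ and $|Y|-1$ is congruent to $X_v$. Hence $\gamma_v$ has two possible values which differ by moving a $1$ from position $y$ to position $y'$. Each has probability at least $2^{-b}$, and $\langle\theta,\cdot\rangle$ differs on them. Therefore
\[\left|\E\,\exp\left(2\pi\sqrt{-1}\,\langle\theta,\gamma_v\rangle/q\right)\right|\le1-c_0\]
for some $c_0=c_0(b,q)>0$, where in this display $\pi$ has its usual meaning. The constant vectors $\theta$ are exactly those annihilating $\Lambda$. So by Fourier inversion, if $T\subset V$ and $|T|\ge n^{1/3}$, then $\sum_{v\in T}\gamma_v$ takes every value in its coset of $\Lambda$ with probability $(1+o(1))/|\Lambda|$. In particular $\P(A_i)=(1+o(1))/|\Lambda|$.

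For $i\ne j$, put $T=S_i\cap V_j$ and $T'=S_j\cap V_i$. Both sets have at least $n^{1/3}$ elements, $T$ is disjoint from $S_j$, and $T'$ is disjoint from $S_i$. Condition on $\gamma_v$ for all $v\notin T\cup T'$. Then $A_i$ asks for $\sum_{v\in T}\gamma_v$ to take one particular value in its coset, and $A_j$ asks the same of the independent sum $\sum_{v\in T'}\gamma_v$. Thus $\P(A_i\cap A_j)=(1+o(1))/|\Lambda|^2$, uniformly in $i$ and $j$.

Since $|\Lambda|$ is bounded and $L\to\infty$, Chebyshev's inequality shows that some $A_i$ holds with probability $1-o(1)$.
\end{proof}

\section{Proof of Theorem \ref{blocks}}

This time the random variables are the graphs inside the blocks. We need to know which degree residues a block can have.

\begin{lem}\label{graphic}
Let $d_1,\dots,d_{4q}$ be integers with even sum. Then some graph on $\{1,\dots,4q\}$ has $\deg(i)\equiv d_i\pmod q$ for every $i$.
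\end{lem}

\begin{proof}
Replace each $d_i$ by its representative in $[q,2q)$. If $q$ is even, the sum is still even. If $q$ is odd and the sum has become odd, add $q$ to one term. We now have integers in $[q,3q-1]$ with even sum, which we may assume are in decreasing order. By the Erd\H{o}s--Gallai theorem \cite{EG}, they form a degree sequence provided that for every $j$,
\[\sum_{i\le j}d_i\le j(j-1)+\sum_{i>j}\min(d_i,j).\]
The left side is at most $j(3q-1)$. If $j\le q$, the right side equals $j(4q-1)$. If $j>q$, the right side is at least $j(j-1)+(4q-j)q=j(3q-1)+(j-2q)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{blocks}]
Fix a residue $r$. Let $V$ be the set of blocks and let $m=|V|$. For $B\in V$, put $X_B=G'[B]$. These random graphs are independent, and $X_B$ equals each graph on $B$ with probability at least $\pi=\delta^{\binom{4q}{2}}$. The edges between different blocks are not random.

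Define an auxiliary graph $\Gamma$ on $V$, joining two blocks when $G$ has an odd number of edges between them. Let $\F$ be the family of sets $S\subset V$ such that $|S|\ge\pi m/3$ and all degrees in $\Gamma[S]$ are even.

Take $S\in\F$ and $B\in S$. For $v\in B$, let $o_v$ be the number of neighbors of $v$ in the other blocks of $S$. Then $\sum_{v\in B}o_v$ is even by the definition of $\F$, and hence so is $\sum_{v\in B}(r-o_v)$. By Lemma~\ref{graphic}, there is a graph $\tau_{S,B}$ on $B$ in which every $v$ has degree congruent to $r-o_v$. If $X_B=\tau_{S,B}$ for all $B\in S$, then the union of the blocks of $S$ induces a subgraph of $G'$ with all degrees congruent to $r$.

A $\pi$-random set $Z\subset V$ has size at least $2\pi m/3$ with probability $1-o(1)$. In that case Gallai's theorem, applied to $\Gamma[Z]$, gives a member of $\F$ inside $Z$. So Proposition~\ref{shift} shows that with probability $1-o(1)$,
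\[f(G',r,q)\ge4q\cdot\pi m/3\ge\pi n/4.\]
A union bound over $r$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{upper}}

We use a random graph whose vertices have different expected degrees. Such models were used to exclude large regular induced subgraphs in \cite{AKS,DM}.

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $n=\lfloor q^2/100\rfloor$. We construct a graph $H$ on $\{1,\dots,n\}$. Independently for each vertex $v$, choose $p_v$ uniformly from $[1/4,3/4]$, and join $v$ to each smaller vertex independently with probability $p_v$. Fix $r\in\{0,1\}$.

Let $S$ be a set of $s\ge q$ vertices, and let $D_i$ be the number of smaller neighbors in $S$ of its $i$th smallest vertex. For $0\le d\le i-1$,
\[\P(D_i=d)\le2\int_0^1\binom{i-1}{d}x^d(1-x)^{i-1-d}\,dx=\frac2i.\]
So $D_i$ lies in any given residue class with probability at most $2\lceil i/q\rceil/i\le4/\min(i,q)$.

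Reveal the choices made by the vertices of $S$ from largest to smallest. When we reach the $i$th vertex, its larger neighbors are known, so the degree condition there specifies the residue of $D_i$. Moreover, $D_i$ is independent of everything revealed so far. Hence all degrees in $H[S]$ are congruent to $r$ with probability at most
\[\frac{4^s}{q!\,q^{s-q}}\le\left(\frac{4e}{q}\right)^s.\]
There are at most $(en/s)^s\le(eq/100)^s$ choices of $S$, and $4e^2/100<1/2$. Summing over $s\ge q$, we see that with probability tending to $1$ as $q\to\infty$, no set of at least $q$ vertices has all degrees congruent to $r$.

If $|S|<q$ and all degrees in $H[S]$ are congruent to $r$, then they all equal $r$. So $H[S]$ is edgeless or a matching, and $|S|\le2\alpha(H)$. Given the numbers $p_v$, each pair is independently a non-edge with probability at most $3/4$. It follows that with probability tending to $1$, we have $\alpha(H)=O(\log n)$ and $H$ has no isolated vertices.

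Thus for large $q$ there is a graph $H$ of order $\lfloor q^2/100\rfloor$, without isolated vertices, such that $f(H,0,q)$ and $f(H,1,q)$ are both $O(\log q)$. Take $G$ to be a disjoint union of copies of $H$.
\end{proof}

We close by noting that the proof of Theorem~\ref{main} never uses the symmetry of adjacency. The theorem therefore also holds for out-degrees in digraphs, and for degrees in hypergraphs. In a transitive tournament, however, no set of two or more vertices has all its out-degrees congruent. So a proof of the linear bound for constant prescriptions must use symmetry in an essential way. That problem remains open, as does Hunter's question on the exact constant for bipartite graphs. In view of Theorem~\ref{upper}, it is natural to ask whether $f(G,0,q)\ge q^{-2-o(1)}|G|$ for every graph $G$.

\end{document}
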